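# Satellite-to-Earth Orbital-Angular-Momentum Quantum Key Distribution without a Channel Probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that quantum key distribution (QKD) with the orbital angular momentum (OAM) of light can reach a sea-level ground station from a satellite with no probe beam and no optical correction of turbulence. Wang, Malaney and Burnett obtained a sea-level key only by probing and conjugating the channel in real time. Our protocol bounds the eavesdropper's information by measuring the photon's azimuth in the telescope pupil, which downlink turbulence barely disturbs. The key is read by a fixed multiport whose random response is learned during error correction. We prove security against coherent attacks and derive closed-form key-rate bounds for any number of phase screens. For a 500 km orbit, a 45° zenith angle and a 1 m aperture radius, the best configuration reported for channel conjugation cannot exceed 0.0015 bits per sent photon. Without a probe we guarantee 0.0085 bits when $10^7$ photons are sent per coherence time, and 0.026 bits when $10^8$ are sent. With a probe and a reconfigurable receiver we guarantee 0.125 bits, within a factor of 1.5 of the optimum for our source.

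## I. Introduction

QKD [1] has been demonstrated from orbit with polarization encoding [2]. The OAM of light [3] offers a further degree of freedom, and OAM-QKD has been studied extensively (see [4] for a survey). Its main obstacle is atmospheric turbulence, which spreads each OAM state over many modes [5] and suppresses the key rate of conventional protocols [6].

The closest work to ours is that of Wang, Malaney and Burnett [7], who simulated satellite-to-Earth OAM-QKD in dimensions 2 to 9. At sea level, with a 1 m aperture radius, they found no key without channel information. They recovered a key by probing the channel with classically entangled light and applying a conjugate filter, whose success probability fell as low as $10^{-4}$. We know of no better scalar-OAM key rate for this channel.

Work on other turbulent links also relies on optical correction, through adaptive optics [8], time reversal [9] or stimulated down-conversion [10]. Hybrid encodings avoid correction by using polarization as well as OAM [11]. Bai *et al.* [12] proposed reconciling spatial-mode keys from soft detection data, and left the bound on the eavesdropper open.

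In this work we find that a sea-level key requires neither a probe nor optical correction. The strongest turbulence lies just above the telescope, so it scrambles the phase in the pupil while displacing light only by centimeters. An azimuth measurement in the pupil therefore certifies that the OAM value is almost perfectly secret. Nearly all the information that the receiver then obtains about the OAM value becomes key, even when the photon has left the encoding subspace.

Several ingredients are known. OAM and angle are standard conjugate bases, and some superposition bases are known to be more robust to turbulence than others [13]. Classical OAM data have been recovered from speckle [14]. The information given by a random measurement is the subentropy of Jozsa, Robb and Wootters [15]. We also use the security method of [16,17] and the coding methods of [18,19]. Our contributions are the protocol, its guarantees in thick turbulence, and the proof that it outperforms channel conjugation. All our numbers come from substitution into the formulas below, with no simulation.

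Section II describes the protocol. Section III gives the channel model and the security proof. Section IV derives the probe-free key rate. Section V treats receivers with channel information, and Section VI concludes.

## II. Background

### A. OAM eigenstates

We use Laguerre-Gaussian modes of radial index zero, waist $w_0$ and wavenumber $k=2\pi/\lambda$. After a vacuum path $L$, their radius is $w=w_0(1+L^2/z_R^2)^{1/2}$ and their radius of curvature is $R=L+z_R^2/L$, where $z_R=\pi w_0^2/\lambda$. A fixed lens removes the curvature. With $\mathbf x=(x_1,x_2)=(r\cos\vartheta,r\sin\vartheta)$, the modes we need are

$$
u_0(\mathbf x)=\sqrt{\frac{2}{\pi w^2}}\,e^{-r^2/w^2},\qquad 
u_\pm(\mathbf x)=\frac{\sqrt2}{w}(x_1\pm ix_2)\,u_0(\mathbf x). \tag{1}
$$

The modes $u_\pm$ carry OAM $\pm1$ and satisfy

$$
\|\nabla u_\pm\|=\frac2w,\qquad \max|u_\pm|^2=I_m\equiv\frac{2}{e\pi w^2}. \tag{2}
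$$

Let $\mathcal A$ be the receiver aperture, a disc of radius $r_a$, and let $P$ project onto it. With $\zeta_a=2r_a^2/w^2$, the vacuum transmissions of $u_0$ and $u_\pm$ are

$$
\eta_0=1-e^{-\zeta_a},\qquad \eta_1=1-(1+\zeta_a)e^{-\zeta_a}. \tag{3}
$$

### B. Measurement bases

Alice's key observable is the OAM value $Z=\pm1$. Her $N_B$ test bases are $\{|\xi_\beta\rangle,|\xi_{\beta+\pi/2}\rangle\}$, where

$$
|\xi_\beta\rangle=\frac{e^{i\beta}|1\rangle+e^{-i\beta}|{-1}\rangle}{\sqrt2},\qquad \beta=\frac{j\pi}{2N_B},\quad j=0,\dots,N_B-1. \tag{4}
$$

Each is unbiased to the key basis. For every multiple $X$ of $\pi/2N_B$, exactly one test basis contains $|\xi_X\rangle$, up to a sign.

### C. OAM-QKD protocol

1. In each round Alice prepares $(|1\rangle|1\rangle+|{-1}\rangle|{-1}\rangle)/\sqrt2$ and sends the second photon to Bob.
2. Each party independently chooses "test" with probability $p_t$, and "key" otherwise. Alice accordingly measures in a random test basis or measures $Z$.
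3. For "test", Bob measures the azimuth $\vartheta$ in the pupil and rounds it to the nearest multiple $X$ of $\pi/2N_B$. For "key", he uses one of the receivers described later and obtains an outcome $Y$.
4. After all rounds, they announce the detections, their choices and all test outcomes. A detected round is a *key round* if both chose "key". It is a *test round* if both chose "test" and Alice's basis contains $|\xi_X\rangle$. Her outcome $|\xi_{X+\pi/2}\rangle$ counts as an error.
5. They keep preset numbers $m_k$ of key rounds and $m_t$ of test rounds, selected at random. They abort if there are too few, or if the test error fraction exceeds $Q_{\rm tol}$.
6. Alice sends $\ell_{\rm EC}$ bits for error correction and an $\ell_{\rm V}$-bit two-universal hash for verification. If verification succeeds, they hash her string to $\ell$ bits with a two-universal function.

## III. System Model

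### A. System settings

Alice is at altitude $H$, Bob is at altitude $h_0$, and the zenith angle is $\theta_z$. As in [7], $L=(H-h_0)\sec\theta_z$. We make the following assumptions.

1. The source emits single pairs, Alice's measurements are ideal, and Bob's optics and detectors add no loss or noise.
2. Whether Bob registers a detection does not depend on his choice of measurement. This holds for our ideal receivers, since the outcomes of each measurement sum to $P$.
3. The atmosphere is constant during a block of $n$ rounds and independent between blocks. Real-time conjugation also requires such a coherence time. We use this assumption only to calculate performance.
4. Eve may perform any coherent attack. Key rates are asymptotic, with ideal reconciliation, and are quoted in bits per sent photon.

### B. Satellite-to-Earth atmospheric channel

#### 1. Turbulence characterization

We use the turbulence model of [7]. The Hufnagel-Valley profile, in SI units, is

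$$
C_n^2(h)=0.00594\Big(\frac{v_{\rm rms}}{27}\Big)^2(10^{-5}h)^{10}e^{-h/1000}+2.7\times10^{-16}e^{-h/1500}+Ae^{-h/100}. \tag{5}
$$

Slab $j$ is represented by an independent Gaussian phase screen $\phi_j$ at distance $z_j$ from Bob. Its spectrum is

$$
\Phi_j(f)=0.023\,r_{0j}^{-5/3}\frac{e^{-f^2/f_m^2}}{(f^2+f_0^2)^{11/6}},\qquad 
r_{0j}^{-5/3}=0.423\,k^2\sec\theta_z\int_{{\rm slab}\ j}C_n^2\,dh, \tag{6}
$$

where $f_0=1/L_{\rm outer}$ and $f_m=0.9422/l_{\rm inner}$. Our general bounds hold for any set of screens. Our numerical values refer to the limit of thin slabs.

#### 2. Quantum state evolution

Let $\hat{\mathbf p}=-i\nabla$. Commuting a screen through a vacuum path $z$ replaces $\hat{\mathbf x}$ by $\hat{\mathbf x}-z\hat{\mathbf p}/k$. Removing the curvature replaces $\hat{\mathbf p}$ by $\hat{\mathbf p}+k\hat{\mathbf x}/R$. Up to a common phase, the received fields are therefore

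$$
\psi_\pm=Uu_\pm,\qquad U=\prod_je^{i\phi_j(\hat{\mathbf y}_j)},\qquad \hat{\mathbf y}_j=\alpha_j\hat{\mathbf x}-z_j\hat{\mathbf p}/k, \tag{7}
$$

where $\alpha_j=1-z_j/R\in(0,1]$ and the product follows the order of the screens.

We need only second moments of $U$, which we write in their familiar small-angle transport form [20]. Let $\mathbf q_j/2\pi$ be the sum of the points of a planar Poisson process of intensity $\Phi_j$. Then

$$
\mathbb E\,e^{i\phi_j(\mathbf y+\boldsymbol\rho)-i\phi_j(\mathbf y)}
=\exp\Big[-\int\Phi_j(f)\,(1-\cos2\pi\mathbf f\cdot\boldsymbol\rho)\,d^2f\Big]
=\mathbb E\,e^{i\mathbf q_j\cdot\boldsymbol\rho}. \tag{8}
$$

In the representation where $\hat{\mathbf y}_j$ is diagonal, Eq. (8) shows that conjugation by $e^{i\phi_j(\hat{\mathbf y}_j)}$ and by $e^{i\mathbf q_j\cdot\hat{\mathbf y}_j}$ have the same average. Up to a phase, the product of the latter operators is

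$$
(Wv)(\mathbf x)=e^{i\mathbf q\cdot\mathbf x}v(\mathbf x-\boldsymbol\delta),\qquad 
\mathbf q=\sum_j\alpha_j\mathbf q_j,\qquad \boldsymbol\delta=\sum_j\frac{z_j\mathbf q_j}{k}. \tag{9}
$$

Because the screens are independent, any fixed bounded operators $B_i$ and fields $v_i$ satisfy

$$
\mathbb E\Big\|\sum_iB_iUv_i\Big\|^2=\mathbb E\Big\|\sum_iB_iWv_i\Big\|^2. \tag{10}
$$

This identity is exact and does not assume weak scintillation.

The kick $\mathbf q$ and the displacement $\boldsymbol\delta$ are isotropic, and they are correlated with each other. Let $\sigma_q^2$ and $\sigma_\delta^2$ be upper bounds on their variances per axis. The variance per axis of $\mathbf q_j$ is $4\pi^3\int\Phi_jf^3df$. For thin slabs we may therefore take

$$
\sigma_q^2=c\,k^2\sec\theta_z\int_{h_0}^HC_n^2\,dh,\qquad 
\sigma_\delta^2=c\sec^3\theta_z\int_{h_0}^H(h-h_0)^2C_n^2\,dh, \tag{11}
$$

where

$$
c=4\pi^3(0.023)(0.423)\int_0^\infty\frac{f^3e^{-f^2/f_m^2}}{(f^2+f_0^2)^{11/6}}\,df.
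$$

The weight $(h-h_0)^2$ suppresses the contribution of the ground layer to $\sigma_\delta$.

### C. Security and key rate

Let $h_2$ be the binary entropy. For any attack and any $0<\mu\le\frac12-Q_{\rm tol}$, the protocol is $2^{-\ell_{\rm V}}$-correct and $\varepsilon$-secret, with

$$
\varepsilon=2\varepsilon_1+\tfrac12\,2^{-\{m_k[1-h_2(Q_{\rm tol}+\mu)]-\ell_{\rm EC}-\ell_{\rm V}-\ell\}/2},\qquad 
\varepsilon_1=\exp\Big[-\frac{m_km_t^2\mu^2}{(m_k+m_t)(m_t+1)}\Big]. \tag{12}
$$

Correctness follows from the verification hash. For secrecy, note that Bob reveals nothing about $Y$ before verification. By assumption 2, replacing his key measurement by the azimuth measurement leaves unchanged the joint state of Alice's raw key, Eve's system and the announcements up to that stage.

In this modified experiment, a detected round is a key round with probability $(1-p_t)^2$ and a test round with probability $p_t^2/N_B$, whatever the value of $X$. The test rounds are thus a uniformly random subset of the $m_k+m_t$ retained rounds, independent of their quantum state.

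Now apply $e^{-iXZ}$ to each of Alice's retained qubits. This leaves her key measurement unchanged. It turns the error indicator into a measurement in the single basis $\{|\xi_0\rangle,|\xi_{\pi/2}\rangle\}$. The three standard steps of [16,17] then apply.

- By Serfling's sampling inequality, the probability that the test passes while the same measurement on the key rounds would give an error fraction above $Q_{\rm tol}+\mu$ is at most $\varepsilon_1^2$. On the subnormalized passing state, that error string has $H_{\max}^{\varepsilon_1}\le m_kh_2(Q_{\rm tol}+\mu)$.
- The uncertainty relation for unbiased bases gives $H_{\min}^{\varepsilon_1}(Z^{m_k}|E)\ge m_k[1-h_2(Q_{\rm tol}+\mu)]$.
- Reconciliation lowers this entropy by at most $\ell_{\rm EC}+\ell_{\rm V}$, and restricting the subnormalized state to successful verification cannot lower it. The leftover hash lemma gives Eq. (12).

The proof makes no use of the form of Bob's key measurement or of the dimension of the received light. Eve can pass the test by measuring the azimuth herself, but she then learns nothing about $Z$.

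For the atmospheric channel, let $\mathcal T$ be the detection probability and $Q\le\frac12$ the test error rate. Let $Z_{\rm det}$ be Alice's bits in the detected rounds of one block. By the Slepian-Wolf theorem [18], reconciliation over many blocks costs $H(Z_{\rm det}|Y^n)$ bits per block, where $Y$ also records non-detection. We let the number of blocks grow, and then take $p_t\to0$ and $N_B\to\infty$. The achievable rate is

$$
K=\mathcal T\,[1-h_2(Q)]-\frac1nH(Z_{\rm det}|Y^n). \tag{13}
$$

Projecting Alice's qubit onto $|\xi_{\vartheta+\pi/2}\rangle$ gives

$$
\mathcal TQ=\frac14\,\mathbb E\int_{\mathcal A}\big|e^{-i\vartheta}\psi_+-e^{i\vartheta}\psi_-\big|^2d^2x. \tag{14}
$$

## IV. Analytical Evaluation of QKD Performance

### A. General settings

For numerical values we use the sea-level settings of [7]:

- $H=500$ km, $h_0=0$ and $r_a=1$ m;
- $w_0=0.15$ m and $\lambda=1064$ nm;
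- $A=9.6\times10^{-14}\,{\rm m}^{-2/3}$ and $v_{\rm rms}=21$ m/s;
- $L_{\rm outer}=5$ m and $l_{\rm inner}=1$ cm.

Equation (5) gives $\int C_n^2\,dh=1.0135\times10^{-11}\,{\rm m}^{1/3}$ and $\int h^2C_n^2\,dh=1.9227\times10^{-5}\,{\rm m}^{7/3}$.

To bound $c$, put $\omega(f)=f^{-11/3}-(f^2+f_0^2)^{-11/6}$. Then $0\le\omega\le\frac{11}{6}f_0^2f^{-17/3}$, and

$$
\int_0^\infty f^3\omega\,df=3.6f_0^{1/3},\qquad 
\int_0^\infty f^{-8/3}\big(1-e^{-f^2/f_m^2}\big)df\le3.6f_m^{-5/3}. \tag{15}
$$

The second relation uses $1-e^{-y}\le\min(1,y)$. The integral in $c$ is thus at most

$$
\tfrac12\Gamma(\tfrac16)f_m^{1/3}-3.6f_0^{1/3}+6.6f_0^2f_m^{-5/3}<10.56\ {\rm m}^{-1/3},
$$

and $c<12.75\,{\rm m}^{-1/3}$.

### B. Ideal circumstances

Consider first the common model of a single screen in the pupil, $U=e^{i\phi(\mathbf x)}$. Then $\psi_+=e^{2i\vartheta}\psi_-$, and Eq. (14) gives $Q=0$.

Let Bob's key measurement record the OAM value, keeping every value and every radial mode. His outcome distributions for $Z=+1$ and $Z=-1$ differ by a shift of two units. No probability distribution on the integers is invariant under that shift, so

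$$
K=\eta_1\,I(Z;Y|{\rm detection})>0 .
$$

In this model the key rate is positive at every turbulence strength, without channel information and even for $n=1$.

### C. Realistic circumstances

We now treat thick turbulence and a receiver with finitely many outputs.

#### 1. Loss and test errors

Define

$$
\tau=\frac{2\sigma_\delta^2}{w^2},\qquad \mathcal T_\pm=\eta_1\pm\tau,\qquad \Delta=16I_mr_a\sigma_\delta . \tag{16}
$$

We assume $\tau\le\eta_1/3$ and $\Delta\le\mathcal T_-$. Both hold comfortably in our settings.

By Eq. (10), $\mathcal T=\mathbb EF(\boldsymbol\delta)$, where $F(\boldsymbol\delta)=\int_{\mathcal A}|u_+(\mathbf x-\boldsymbol\delta)|^2d^2x$. Since $F$ is radial, integrating its radial Laplacian twice gives

$$
|F(\boldsymbol\delta)-F(0)|\le\tfrac14|\boldsymbol\delta|^2\sup|\nabla^2F| .
$$

The function $\nabla^2|u_+|^2$ has zero integral over the plane. Its integral over any disc is therefore at most half its $L^1$ norm in magnitude. In the variable $\zeta=2r^2/w^2$, this gives

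$$
|\nabla^2F|\le\frac4{w^2}\int_0^\infty\big|\partial_\zeta[\zeta(1-\zeta)e^{-\zeta}]\big|\,d\zeta<\frac4{w^2}.
$$

Here the bracket has extrema $0.161$ and $-0.309$, so the integral is $0.94$. For any aperture radius we obtain

$$
|F(\boldsymbol\delta)-\eta_1|\le|\boldsymbol\delta|^2/w^2,\qquad \mathcal T_-\le\mathcal T\le\mathcal T_+ . \tag{17}
$$

Next apply Eq. (10) to Eq. (14). If $\varphi$ is the angle between $\mathbf x$ and $\boldsymbol\delta$, Eq. (1) yields

$$
\mathcal TQ=\frac2{w^2}\,\mathbb E\Big[|\boldsymbol\delta|^2\int_{\mathcal A}\sin^2\!\varphi\;u_0(\mathbf x-\boldsymbol\delta)^2\,d^2x\Big].
$$

The Gaussian depends on $\varphi$ through a factor $e^{y\cos\varphi}$. The integral $\int_0^{2\pi}\cos2\varphi\,e^{y\cos\varphi}d\varphi$ is a nonnegative modified Bessel function, so replacing $\sin^2\varphi$ by $\frac12$ gives an upper bound. A disc captures the most Gaussian power when it is centered. Hence $\mathcal TQ\le\tau\eta_0$, and in particular $Q\le\frac12$. Using $h_2(Q)\le Q\log_2(e/Q)$, we find

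$$
\mathcal Th_2(Q)\le\kappa\equiv\tau\eta_0\log_2\frac{e\mathcal T_+}{\tau\eta_0}. \tag{18}
$$

This bound depends on the turbulence only through $\sigma_\delta$.

#### 2. Orthogonality of the received states

Let $V$ map the qubit states $|{\pm1}\rangle$ to $P\psi_\pm$. Denote its singular values by $s_1\ge s_2$. Put $G=V^\dagger V$ and $T=\frac12\operatorname{tr}G$, so that $\mathbb ET=\mathcal T$.

Let $\chi(\mathbf x)=\Pr(\mathbf x+\boldsymbol\delta\in\mathcal A)$, and let $V_0$ map $|{\pm1}\rangle$ to $U\chi u_\pm$. Because $\chi$ is radial and $U$ is unitary, $V_0$ is an isometry multiplied by a constant $s_0$. Applying the triangle inequality to the two right singular vectors of $V$ gives

$$
(s_1-s_2)^2\le2\sum_i(s_i-s_0)^2\le2\sum_\pm\|PUu_\pm-U\chi u_\pm\|^2 .
$$

Let $\boldsymbol\delta'$ be an independent copy of $\boldsymbol\delta$. By Eq. (10),

$$
\mathbb E\|PUu_\pm-U\chi u_\pm\|^2=\int|u_\pm|^2\chi(1-\chi)\,d^2x
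=\frac12\mathbb E\int|u_\pm|^2\,\big|1_{\mathcal A}(\mathbf x+\boldsymbol\delta)-1_{\mathcal A}(\mathbf x+\boldsymbol\delta')\big|\,d^2x .
$$

The two shifted discs differ on an area of at most $4r_a|\boldsymbol\delta-\boldsymbol\delta'|$, and $\mathbb E|\boldsymbol\delta-\boldsymbol\delta'|\le2\sigma_\delta$. The last expression is thus at most $4I_mr_a\sigma_\delta$, and

$$
\mathbb E(s_1-s_2)^2\le\Delta . \tag{19}
$$

#### 3. A receiver with finitely many modes

Divide the pupil by a square grid of side $a$. Let $\Pi$ project onto fields in $\mathcal A$ that are constant on each cell. The number $N\ge2$ of these modes satisfies

$$
N\le N_+\equiv\pi(r_a/a+\sqrt2)^2 .
$$

Bob's key receiver passes the $N$ modes through a fixed unitary multiport $S$ and counts photons at its outputs. One further detector collects the remainder $P-\Pi$.

To bound the remainder, set $v=u_\pm(\cdot-\boldsymbol\delta)$, and let $\bar v$ equal the average of $v$ on each full square. The Poincaré inequality for a square and Eq. (2) give $\|v-\bar v\|\le2a/(\pi w)$.

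On one square, the mean-square distance of $e^{i\mathbf q\cdot\mathbf x}$ from the constants is at most $\min(1,|\mathbf q|^2a^2/12)$. Every square meeting $\mathcal A$ lies within radius $r_a+\sqrt2a$. Let $\eta_1^+$ be $\eta_1$ evaluated at that radius. Equation (17) gives

$$
\|(P-\Pi)e^{i\mathbf q\cdot\mathbf x}\bar v\|^2
\le\Big(\eta_1^++\frac{|\boldsymbol\delta|^2}{w^2}\Big)\min\Big(1,\frac{|\mathbf q|^2a^2}{12}\Big)
\le\eta_1^+\frac{|\mathbf q|^2a^2}{12}+\frac{|\boldsymbol\delta|^2}{w^2}.
$$

By Eq. (10) and Minkowski's inequality,

$$
\mathbb E\|(P-\Pi)\psi_\pm\|^2\le\nu\equiv\Big[\sqrt{\eta_1^+\sigma_q^2a^2/6+\tau}+\frac{2a}{\pi w}\Big]^2 . \tag{20}
$$

Let $G'=V^\dagger\Pi V$ and $\Lambda=\operatorname{tr}(G-G')$, so that $\mathbb E\Lambda\le2\nu$. Write $\operatorname{hm}(G)=2/\operatorname{tr}G^{-1}$ for the harmonic mean of the eigenvalues, with value zero for singular $G$. It is homogeneous and increasing in the operator order. We claim that

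$$
\operatorname{hm}(G')\ge T-(s_1-s_2)^2-\tfrac32\Lambda . \tag{21}
$$

At $\Lambda=s_2^2$ the right side equals $-\frac12(s_1-2s_2)^2\le0$. The claim therefore holds whenever $\Lambda\ge s_2^2$.

For $\Lambda<s_2^2$ we have $G'\ge(1-\Lambda/s_2^2)G$, so $\operatorname{hm}(G')\ge(1-\Lambda/s_2^2)\operatorname{hm}(G)$. This lower bound and the right side of Eq. (21) are both affine in $\Lambda$. We have compared them at $\Lambda=s_2^2$. At $\Lambda=0$,

$$
\operatorname{hm}(G)=T-\frac{(s_1^2-s_2^2)^2}{2(s_1^2+s_2^2)}\ge T-(s_1-s_2)^2 .
$$

This proves Eq. (21). Averaging it gives

$$
\mathbb E\operatorname{hm}(G')\ge\mathcal T_--\Delta-3\nu . \tag{22}
$$

#### 4. Information delivered by a fixed multiport

Fix the atmosphere. For output $y$, put $I_\pm=|\langle y|S\Pi\psi_\pm\rangle|^2$. This output fires with probability $p_y=(I_++I_-)/2$, and Alice's bit is then $+1$ with probability $\theta_y=I_+/(2p_y)$. Define

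$$
\mathcal I=\sum_{y=1}^Np_y[1-h_2(\theta_y)]=\sum_{y=1}^N\Big(\sum_\pm\frac{I_\pm}2\log_2I_\pm-p_y\log_2p_y\Big). \tag{23}
$$

We average over Haar-distributed $S$, following the subentropy calculation of [15]. Project a row of $S$ onto a two-dimensional subspace containing both $\Pi\psi_\pm$. The projection has mean squared length $2/N$ and an independent, uniformly distributed direction. Each summand of Eq. (23) is homogeneous of degree one in $(I_+,I_-)$. Thus $\mathbb E_S\mathcal I$ is twice the mean of one summand for a uniformly random unit vector in that subspace.

Write the eigenvalues of $G'$ as $T'(1\pm b)$. For such a unit vector,

$$
I_\pm=\tfrac12G'_{\pm\pm}(1+t_\pm),\qquad p_y=\tfrac12T'(1+bt),
$$

where $t_+$, $t_-$ and $t$ are each uniform on $[-1,1]$. Introduce

$$
g(b)=\frac12\int_{-1}^1(1+bt)\log_2(1+bt)\,dt=\frac1{\ln2}\sum_{j\ge1}\frac{b^{2j}}{(2j-1)2j(2j+1)},
$$

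and $g_1=g(1)=1-1/(2\ln2)=0.27865\ldots$. Then

$$
\mathbb E_S\mathcal I=T'[g_1-g(b)]+\sum_\pm\frac{G'_{\pm\pm}}2\log_2\frac{G'_{\pm\pm}}{T'}
\ge g_1T'(1-b^2)=g_1\operatorname{hm}(G').
$$

The sum is nonnegative by convexity, and the series gives $g(b)\le g_1b^2$.

We now average over the atmosphere and exchange the two averages. By Eq. (22), there is a single multiport $S$, independent of the atmospheric realization, for which

$$
\mathbb E\,\mathcal I\ge g_1(\mathcal T_--\Delta-3\nu). \tag{24}
$$

#### 5. Reconciliation without channel information

Bob does not know the biases $\theta_y$, which change from block to block. We bound the cost of this with Shtarkov's distribution [19]. For a binary string $z^m$, let $P_\theta(z^m)$ be its probability under independent trials of bias $\theta$, and set

$$
P_*(z^m)=\frac{\max_\theta P_\theta(z^m)}{C_m},
$$

where $C_m$ normalizes the distribution. Stirling's bounds and comparison with the integral of a convex function give

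$$
C_m=\sum_{j=0}^m\binom mj\Big(\frac jm\Big)^j\Big(1-\frac jm\Big)^{m-j}
\le2+\sum_{j=1}^{m-1}\sqrt{\frac m{2\pi j(m-j)}}\le2+\sqrt{\frac{\pi m}2}.
$$

Hence $-\log_2P_*\le-\log_2P_\theta+\log_2C_m$ for every $\theta$.

Given $Y^n$, group Alice's bits by the output that fired, and let $m_y$ be the size of group $y$. Assign $P_*$ to each group, and the uniform distribution to the bits seen at the extra detector. Conditional entropy is at most the cross-entropy of any such assignment. Given the atmosphere and $Y^n$, the bits of group $y$ are independent with bias $\theta_y$. Therefore

$$
H(Z_{\rm det}|Y^n)\le n(\mathcal T-\mathbb E\,\mathcal I)+\mathbb E\sum_{y=1}^N\log_2\big(2+\sqrt{\pi m_y/2}\big). \tag{25}
$$

This is only a bound on the Slepian-Wolf rate, so Bob never announces the groups.

We have $\mathbb E\sum_ym_y\le n\mathcal T_+$. Jensen's inequality bounds the last term by $N\log_2(2+\sqrt{\pi n\mathcal T_+/2N})$, which increases with $N$.

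#### 6. Sea-level receiver

Equations (13), (18), (24) and (25) give our main result.

*For every cell size $a$ there is a fixed multiport with which the protocol achieves, without a probe and against coherent attacks,*

$$
\boxed{K\ge K_0-3g_1\nu-\frac{N_+}{n}\log_2\Big(2+\sqrt{\frac{\pi n\mathcal T_+}{2N_+}}\Big),\qquad K_0=g_1(\mathcal T_--\Delta)-\kappa .} \tag{26}
$$

The term $K_0$ depends on the turbulence only through $\sigma_\delta$. The overall turbulence strength enters through $\sigma_q$, which sets the required cell size and hence the required $n$.

Table I evaluates the bound for the settings of Section IV A. At 45° the Fried parameter of the whole path is 4.0 cm, about one fiftieth of the aperture diameter. The probe-free protocols of [7] give no key in either column.

**Table I.** Terms of Eq. (26) at sea level. The key rates are rounded down.

| Quantity | $\theta_z=0^\circ$ | $\theta_z=45^\circ$ |
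|---|---|---|
| $w^2$ (m²) | 1.2970 | 2.5715 |
| $\eta_0$, $\eta_1$ | 0.7861, 0.4561 | 0.5406, 0.1832 |
| $\sigma_q^2$ (m⁻²) | 4510 | 6380 |
| $\sigma_\delta$ (cm) | 1.57 | 2.64 |
| $\tau$ | $3.80\times10^{-4}$ | $5.42\times10^{-4}$ |
| $\Delta$ | 0.04536 | 0.03847 |
| $\kappa$ | 0.00359 | 0.00315 |
| $K_0$ | 0.11077 | 0.03704 |
| *Case $a=9$ mm, $n=10^7$, $N_+\approx3.98\times10^4$* | | |
| $3g_1\nu$ | 0.02565 | 0.01495 |
| Last term of Eq. (26) | 0.01570 | 0.01351 |
| **Key rate at least** | **0.069** | **0.0085** |
| *Case $a=5$ mm, $n=10^8$, $N_+\approx1.27\times10^5$* | | |
| $3g_1\nu$ | 0.00805 | 0.00486 |
| Last term of Eq. (26) | 0.00597 | 0.00522 |
| **Key rate at least** | **0.096** | **0.026** |

## V. Performance with Channel Information

### A. Upper bound for quantum channel conjugation

The method of [7] detects $d$ fixed orthonormal modes $v_i$ and inverts the matrix $M_{il}=\langle v_i|PU|l\rangle$ with a filter. With perfect tomography its rate is

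$$
K_{\rm conj}=\mathbb E[\gamma_{\min}^2]\log_2d,
$$

where $\gamma_{\min}$ is the smallest singular value of $M$. We bound this rate for any choice of the $v_i$ and any encoding that includes $l=1$. Equation (10) gives

$$
\mathbb E\gamma_{\min}^2\le\mathbb E\sum_i|\langle v_i|PWu_+\rangle|^2 .
$$

Split the Poisson kicks into a ground part $(\mathbf q_g,\boldsymbol\delta_g)$ and an independent remainder. The ground part comes from the term $Ae^{-h/100}$ below 1 km. Let $\sigma_g^2$ be the variance per axis of $\boldsymbol\delta_g$. Deleting $\boldsymbol\delta_g$ changes $Wu_+$ by at most $2\sigma_g/w$ in root-mean-square norm.

After this deletion, each amplitude has the form $\int e^{i\mathbf q_g\cdot\mathbf x}F_i\,d^2x$. Here $F_i$ is independent of $\mathbf q_g$, is supported in $\mathcal A$, and satisfies $\|F_i\|^2\le I_m$. Write $\mathbb Ee^{i\mathbf q_g\cdot\boldsymbol\rho}=e^{-D(\rho)}$. By Young's convolution inequality, the mean square of each amplitude is at most $A_cI_m$, where

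$$
A_c=\int_{\rho\le2r_a}e^{-D(\rho)}d^2\rho .
$$

Consequently

$$
K_{\rm conj}\le\Big(\sqrt{dA_cI_m}+\frac{2\sigma_g}w\Big)^2\log_2d . \tag{27}
$$

We evaluate this at 45°, where $\sigma_g<2.64$ mm and $I_m<0.0911\,{\rm m}^{-2}$. The spectrum (6) is a positive mixture of Gaussians, so each screen contributes to $D$ an increasing concave function of $\rho^2$. The ground part has $\alpha_j^2\ge0.996$ and $0.023\sum_jr_{0j}^{-5/3}>4.605\,{\rm m}^{-5/3}$.

Equations (8) and (15), together with $\int_0^\infty y^{-8/3}[1-J_0(y)]\,dy>1.118$ and $1-J_0(y)\le\min(y^2/4,2)$, give in SI units

$$
D(\rho)\ge28.8\,\big[1.118(2\pi\rho)^{5/3}-3.6\pi^2f_0^{1/3}\rho^2-7.2f_m^{-5/3}\big].
$$

Thus $D(0.05)\ge3$ and $D(0.15)\ge15$. Interpolating linearly in $\rho^2$ from $D(0)=0$ gives

$$
A_c\le\frac{\pi(1-e^{-3})}{1200}+\frac{\pi e^{-3}}{600}+4\pi e^{-15}<2.76\times10^{-3}\ {\rm m}^2 .
$$

For this setting, the best encoding found in [7] is $\{-1,0,1\}$. With $d=3$, Eq. (27) gives

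$$
K_{\rm conj}<1.5\times10^{-3}. \tag{28}
$$

Our probe-free rates exceed this ceiling by factors of more than 5 for $n=10^7$ and more than 17 for $n=10^8$.

The gap is unbounded in strong turbulence. For a single screen in the pupil, Eq. (27) holds with $\sigma_g=0$ and tends to zero with the Fried parameter. Our bound tends to $g_1\eta_1$ at every Fried parameter, as $n\to\infty$ and then $a\to0$.

### B. QKD performance with a probe

**Fixed receiver.** Suppose Alice sends one bright pulse in each of her two modes per block. Bob reads the intensities $I_\pm$ at his outputs and uses them only in decoding. As in [7], we take the probe readout to be exact. The last term of Eq. (25) then disappears, and

$$
K\ge K_0-3g_1\nu\qquad\text{for every }n. \tag{29}
$$

As $a\to0$, dominated convergence gives $\mathbb E\Lambda\to0$, so rates approaching $K_0$ are achievable. The probe need not be trusted, because it does not enter Eq. (12).

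In this limit a static random phase plate followed by a discrete Fourier transform can replace the general multiport. Each output amplitude pair is then proportional to $\sum_je^{i\beta_j}\mathbf a_j$. Here the $\beta_j$ are independent uniform phases, and $\mathbf a_j\in\mathbb C^2$ holds the amplitudes of $\psi_\pm$ in cell $j$.

As $a\to0$, we have $\max_j|\mathbf a_j|\to0$ and $G'\to G$. By Lindeberg's theorem the sum converges to a circular Gaussian, and its bounded fourth moments allow the limit to be taken in Eq. (23). A standard complex Gaussian vector has a uniform direction independent of its length, so the calculation of Section IV C 4 gives the same value.

**Reconfigurable receiver.** If the probe reveals the fields $P\psi_\pm$, Bob can instead perform the two-outcome Helstrom measurement [21]. The joint probability of a detection and an error is

$$
\frac12\Big(T-\sqrt{T^2-|G_{+-}|^2}\Big)\le\frac12(T-s_1s_2)=\frac14(s_1-s_2)^2 .
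$$

By Eq. (19), its mean is at most $\Delta/4$. Fano's inequality and Eq. (13) give

$$
K\ge\mathcal T_-\Big[1-h_2\Big(\frac{\Delta}{4\mathcal T_-}\Big)\Big]-\kappa . \tag{30}
$$

We used the fact that $\mathcal T[1-h_2(x/\mathcal T)]$ increases with $\mathcal T$ for $\mathcal T\ge2x$.

Conversely, no receiver or public discussion can extract more than $\mathcal T_+$ bits per sent photon from this source. Given the atmosphere, an undetected round leaves Alice and Bob in a product state, and a detected round leaves at most one ebit. The relative entropy of entanglement is convex and subadditive, and it bounds the distillable key [22]. The two bounds coincide as $\sigma_\delta\to0$.

**Table II.** Key rates at sea level for $H=500$ km, $\theta_z=45^\circ$ and $r_a=1$ m.

| Method | Probe | Real-time optical correction | Bits per sent photon |
|---|---|---|---|
| Ref. [7], no channel information | No | No | 0 |
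| Ref. [7], conjugation, Eq. (28) | Yes | Yes | $<0.0015$ |
| Eq. (26), $n=10^7$ | No | No | $\ge0.0085$ |
| Eq. (26), $n=10^8$ | No | No | $\ge0.026$ |
| Eq. (29), $a=9$ mm | Yes | No | $\ge0.022$ |
| Fixed receiver, $a\to0$ | Yes | No | $\ge0.037$ |
| Eq. (30) | Yes | Yes | $\ge0.125$ |
| Any receiver, with our qubit source | Any | Any | $\le0.184$ |

### C. Additional noise and hardware requirements

Extra test errors enter Eq. (13) only through $\mathcal Th_2(Q)$. With the key measurement unchanged, the bounds at 45° stay positive up to these total test error rates:

- 0.7% without a probe, for $n=10^7$;
- 3.4% with a probe and a fixed receiver, as $a\to0$;
- 18% with a reconfigurable receiver.

Turbulence itself contributes less than 0.17%.

The probe-free scheme places heavy demands on the source and detectors. Our guarantee at $n=10^7$ uses about $4\times10^4$ photon-counting outputs, and a 10 GHz source if the coherence time is 1 ms. We establish the multiport by averaging and do not give an explicit design at finite $N$. We have not modeled sky background, pointing errors, multi-pair emission or practical reconciliation codes. Background light deserves particular attention in a receiver with so many modes.

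## VI. Conclusions

We have shown that satellite-to-Earth OAM-QKD yields a key at sea level with a fixed receiver and no channel probe. A pupil-azimuth test limits Eve's information through the lateral displacement of the light, which remains small under strong ground-layer turbulence. Bob can therefore use photons scattered far outside the encoding subspace and learn their statistics during error correction.

In the hardest setting of [7], the resulting rate provably exceeds that of the best reported configuration of ideal channel conjugation, and it is secure against coherent attacks. With a probe and a reconfigurable receiver, the improvement is more than 80-fold. Our analysis covers two-dimensional encoding, and its extension to larger OAM alphabets remains open.

## References

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing* (1984), p. 175.

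[2] S.-K. Liao *et al.*, Nature **549**, 43 (2017).

[3] L. Allen *et al.*, Phys. Rev. A **45**, 8185 (1992).

[4] H. Zhang, Z. Cao, Y. Sun and H. Jin, arXiv:2512.11286.

[5] C. Paterson, Phys. Rev. Lett. **94**, 153901 (2005).

[6] S. Goyal *et al.*, arXiv:1412.0788.

[7] Z. Wang, R. Malaney and B. Burnett, "Satellite-to-Earth quantum key distribution via orbital angular momentum," arXiv:2007.07748.

[8] J. Zhao *et al.*, Opt. Express **28**, 15376 (2020); Z. Tao *et al.*, arXiv:2102.01403; L. Scarfe *et al.*, Commun. Phys. **8**, 79 (2025).

[9] Y. Zhou *et al.*, Phys. Rev. Applied **15**, 034011 (2021).

[10] A. A. Aguilar-Cardoso *et al.*, arXiv:2511.02066.

[11] G. Vallone *et al.*, Phys. Rev. Lett. **113**, 060503 (2014); B. Talari and R. Karimzadeh, arXiv:2610.01523.

[12] Y.-M. Bai, Y.-X. Liu, M.-H. Ding and J.-L. Li, arXiv:2606.25807.

[13] M. Malik *et al.*, arXiv:1204.5781; M. Mirhosseini *et al.*, New J. Phys. **17**, 033033 (2015); R. Abolhassani *et al.*, Opt. Express **34**, 3732 (2026).

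[14] L. Gong *et al.*, Light Sci. Appl. **8**, 27 (2019).

[15] R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).

[16] M. Tomamichel, C. C. W. Lim, N. Gisin and R. Renner, Nat. Commun. **3**, 634 (2012).

[17] M. Tomamichel and A. Leverrier, Quantum **1**, 14 (2017).

[18] D. Slepian and J. K. Wolf, IEEE Trans. Inf. Theory **19**, 471 (1973).

[19] Yu. M. Shtarkov, Probl. Inf. Transm. **23**, 175 (1987).

[20] A. Ishimaru, *Wave Propagation and Scattering in Random Media* (Academic Press, 1978).

[21] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).

[22] K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, Phys. Rev. Lett. **94**, 160502 (2005).
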